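\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main-theorem}{Theorem}
\newtheorem{main-corollary}[main-theorem]{Corollary}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{Balanced presentations of groups of period four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite group whose cohomology has period dividing four
admits a presentation with equally many generators and relations.
Two families in Milnor's list of these groups had remained undecided, and we
give explicit presentations for both.
This solves Wall's D2 problem for all such groups with at most two
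one-dimensional quaternionic representations.
It also shows that a finite Poincar\'e $3$-complex with finite fundamental
group needs, up to homotopy, at most two $3$-cells.
\end{abstract}

\maketitle

\section{Introduction and the main results}\label{sec:intro}

We write $C_n$ for the cyclic group of order $n$, $O^*$ for the binary
octahedral group, and
\[
  Q_{8n} = \langle x, y \mid y^{-1}xy = x^{-1},\ y^2 = x^{2n} \rangle
\]
for the quaternion group of order $8n$.
All complexes are connected CW-complexes.
A finite presentation of a group is called \emph{balanced} if it has as many
relations as generators.
A finite group has no presentation with fewer relations than generators, so
a balanced presentation is the most economical one possible.
The classical examples come from Heegaard splittings of closed
$3$-manifolds.

A finite group $G$ with a balanced presentation has trivial Schur multiplier
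$H_2(G;\bZ)$.
Swan \cite{Sw} showed that the converse is false.
It does hold for metacyclic groups, by the work of Wamsley \cite{Wm} and
Beyl \cite{Be}.
An important supply of groups with trivial multiplier is provided by the
groups with \emph{periodic cohomology}, that is, those whose Sylow subgroups
are all cyclic or generalized quaternion.
We say that a finite group has \emph{period four} if its cohomology is
periodic of period dividing $4$.
These groups were classified by Milnor \cite{Mi}.
They include the fundamental groups of all finite Poincar\'e $3$-complexes
with finite fundamental group, and many of them are not $3$-manifold groups.

Their presentations are closely related to a problem of Wall \cite{Wa1}.
A finite complex $X$ is a \emph{D2 complex} if $H_i(\widetilde{X};\bZ) = 0$
for $i > 2$ and $H^3(X;M) = 0$ for every local coefficient system $M$.
A group $G$ has the \emph{D2 property} if every D2 complex with fundamental
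group $G$ is homotopy equivalent to a finite $2$-complex.
Wall's D2 problem asks whether all finitely presented groups have this
property, and the groups of period four have long served as test cases
(see \cite{Jo}).
Denote by $m_{\bH}(G)$ the number of factors of the real group algebra of $G$
which are isomorphic to the quaternions $\bH$.
Nicholson \cite{Ni} proved that a group $G$ of period four with the D2
property has a balanced presentation, and that the converse holds if
$m_{\bH}(G) \leq 2$.
So a group of period four without a balanced presentation would be a
counterexample to the D2 problem, and the question whether one exists was
left open in \cite{Ni}.

The question concerns the following two families, and their direct products
with cyclic groups of coprime order.
Let $8n$, $a$, $b$ be pairwise coprime positive integers.
The first family consists of the groups
\[
  Q(8n,a,b) = (C_a \times C_b) \rtimes Q_{8n},
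\]
where $x$ inverts $C_a \times C_b$, while $y$ inverts $C_a$ and centralizes
$C_b$.
For an odd positive integer $r$, the group $P''_{48r}$ of the second family
is the extension
\[
  1 \to C_r \to P''_{48r} \to O^* \to 1
\]
with cyclic Sylow $3$-subgroups in which the commutator subgroup of $O^*$
centralizes $C_r$ and the other elements invert it.
Balanced presentations in the first family were found in \cite{Ni} for
$b = 1$.
As far as we know, the general case has been open for both families.

Our first two theorems give presentations for all these groups.

\begin{main-theorem}\label{th:main1}
Let $n \geq 1$, let $N$ and $m = 2l+1$ be odd positive integers, and let
$\tau$ be an integer with $\tau^{2N} \equiv 1 \pmod m$.
Then
\[
  \big\langle x, t, h \ \big|\ t^{-1}xt = x^{-1},\ \
  x^{-1}h^{l}x = h^{l+1},\ \
  t^{2N}x^{-2n} = h^{-l\tau}\, t^{-1}h^{-(l+1)}t \big\rangle
\]
is a semidirect product $C_m \rtimes (Q_{8n} \times C_N)$.
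If $m = ab$ with $8n$, $a$, $b$ pairwise coprime, $\tau \equiv -1 \pmod a$ and
$\tau \equiv 1 \pmod b$, then it is isomorphic to $Q(8n,a,b) \times C_N$.
\end{main-theorem}

\begin{main-theorem}\label{th:main2}
Let $r = 2l+1$ be an odd positive integer, let $N$ be a positive integer
coprime to $6r$, and let $j$ be the integer with $4j + 9 = \pm N$.
Then
\[
  P''_{48r} \times C_N \cong
  \big\langle s, v \ \big|\ s^4 = v^2,\ \
  v^{-1}(sv)^{3l}v = (sv)^{3l+3}v^{2j} \big\rangle .
\]
\end{main-theorem}

Together they settle the question.

\begin{main-theorem}\label{th:main3}
Every finite group of period four has a balanced presentation.
\end{main-theorem}

Combined with theorems of Hambleton \cite{Ha}, Nicholson \cite{Ni} and Wall
\cite{Wa2}, this has two topological consequences.

\begin{main-corollary}\label{cor:main4}
Let $G$ be a finite group of period four and $X$ a D2 complex with fundamental
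group $G$.
Then the following statements hold.
\begin{enumerate}[(i)]
 \item $X \vee S^2$ is homotopy equivalent to a finite $2$-complex.
  So is $X$, unless $\chi(X) = 1$.
 \item If $m_{\bH}(G) \leq 2$, then $G$ has the D2 property.
  This applies to all groups $Q(16,a,b) \times C_N$ and
  $P''_{48r} \times C_N$ with $N$ coprime to the order of the first factor.
\end{enumerate}
\end{main-corollary}

\begin{main-corollary}\label{cor:main5}
Let $Y$ be a finite Poincar\'e $3$-complex with finite fundamental group $G$.
Then $Y$ is homotopy equivalent to a finite $3$-complex with at most two
$3$-cells.
If $m_{\bH}(G) \leq 2$, then one $3$-cell suffices.
\end{main-corollary}

Theorem~\ref{th:main1} also covers groups of larger period, but we do not
decide whether every group with periodic cohomology has a balanced
presentation.
Nor do we decide the D2 problem in the case $m_{\bH}(G) \geq 3$,
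$\chi(X) = 1$.

Section~\ref{sec:pre} collects the known results which we use.
In Section~\ref{sec:absorb} we show how three relations describing a cyclic
normal subgroup can be imposed at the cost of one.
Theorems \ref{th:main1} and \ref{th:main2} are proved in Sections
\ref{sec:proof1} and \ref{sec:proof2}, and Theorem~\ref{th:main3} and its
corollaries in Section~\ref{sec:proof3}.

The books \cite{Br,CM,Jo} contain the necessary background on group
cohomology, presentations and $2$-complexes.

\section{Preliminary results}\label{sec:pre}

We use Milnor's classification in the following form
(see \cite[Section~3]{Mi}, and also \cite{DM,Ni}).

\begin{proposition}\label{prop:2.1}
A finite group of period four is isomorphic to one of the following groups:
\begin{enumerate}[(a)]
 \item a group acting freely and orthogonally on $S^3$;
 \item $D_{2m} \times C_N$, where $D_{2m}$ is dihedral of order $2m$ and $m$
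  is odd;
 \item $Q(8n,a,b) \times C_N$;
 \item $P''_{48r} \times C_N$.
\end{enumerate}
In (b), (c) and (d), the number $N$ is coprime to the order of the first
factor.
\end{proposition}

The first two cases are well known.
The presentation in case (b) is of the kind used for metacyclic groups in
\cite{Be}.

\begin{proposition}\label{prop:2.2}
The groups in (a) and (b) have balanced presentations.
\end{proposition}

\begin{proof}
A group in (a) is the fundamental group of a closed $3$-manifold, and a
Heegaard splitting gives a balanced presentation.
For (b), write $m = 2l+1$ and consider
\[
  \Gamma = \langle x, h \mid x^{2N} = h^m,\ x^{-1}h^lx = h^{l+1} \rangle .
\]
Since $h^m$ commutes with $x$, the $m$-th power of the second relation reads
$h^{ml} = h^{m(l+1)}$.
Hence $h^m = 1$ and $x^{2N} = 1$.
Now $h = h^{-2l}$, so $x^{-1}hx = h^{-2(l+1)} = h^{-1}$.
Conversely, these three relations imply the given two.
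Thus $\Gamma = C_m \rtimes C_{2N}$, which is $D_{2m} \times C_N$ because $N$
is odd.
\end{proof}

The next lemma is a standard way to recognize a central extension.

\begin{lemma}\label{lem:2.3}
Let $G$ be a finite group with periodic cohomology, and let
$\varphi : \Gamma \to G$ be an epimorphism with central kernel.
If $|\Gamma^{\ab}| \leq |G^{\ab}|$, then $\varphi$ is an isomorphism.
\end{lemma}

\begin{proof}
Cyclic and generalized quaternion groups have trivial Schur multiplier.
The $p$-part of $H_2(G;\bZ)$ is a quotient of the multiplier of a Sylow
$p$-subgroup, so $H_2(G;\bZ) = 0$.
Since $\Ker\varphi$ is central, the five-term sequence in homology has the
form
\[
  H_2(G;\bZ) \to \Ker\varphi \to \Gamma^{\ab} \to G^{\ab} \to 0 .
\]
The map $\Gamma^{\ab} \to G^{\ab}$ is bijective by the assumption on the
orders, and hence $\Ker\varphi$ is trivial.
\end{proof}

The following three results are needed only for the corollaries.
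They are due to Hambleton \cite{Ha}, Nicholson \cite[Theorem~B]{Ni} and Wall
\cite[Theorem~2.4]{Wa2}, respectively.

\begin{proposition}\label{prop:2.4}
\begin{enumerate}[(i)]
 \item Let $G$ be a finite group having a presentation with $d$ generators
  and $e$ relations.
  Every D2 complex $X$ with fundamental group $G$ and $\chi(X) > 1 - d + e$ is
  homotopy equivalent to a finite $2$-complex.
 \item Let $G$ be a finite group of period four with $m_{\bH}(G) \leq 2$.
  If $G$ has a balanced presentation, then it has the D2 property.
 \item Every finite Poincar\'e $3$-complex is homotopy equivalent to a complex
  obtained from a D2 complex by attaching one $3$-cell.
\end{enumerate}
\end{proposition}

\section{Absorbing relations}\label{sec:absorb}

Suppose that a group with generators $x$, $t$ is to be extended by a cyclic
normal subgroup $\langle h \rangle$.
The obvious presentation has one new generator and three new relations, which
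give the order of $h$ and the actions of $x$ and $t$.
As in Proposition~\ref{prop:2.2}, we encode the action of $x$ by a relation
$x^{-1}h^lx = h^{l+1}$.
The other two relations will be absorbed into an old relator $w$, provided
that $w$ commutes with $x$.
We replace $w = 1$ by $w = \omega$, where $\omega$ is a word which can commute
with $x$ only if these two relations hold.

\begin{lemma}\label{lem:3.1}
Let $m = 2l+1$ be an odd positive integer and $\tau$ an integer.
Let $x$, $t$, $h$, $w$ be elements of a group such that $t^{-1}xt = x^{-1}$
and $wx = xw$.
Then the two relations
\begin{equation}\label{eq:two}
  x^{-1}h^lx = h^{l+1}, \qquad w = h^{-l\tau}\, t^{-1}h^{-(l+1)}t
\end{equation}
hold if and only if the four relations
\begin{equation}\label{eq:four}
  w = 1, \qquad h^m = 1, \qquad x^{-1}hx = h^{-1}, \qquad t^{-1}ht = h^{\tau}
\end{equation}
hold.
\end{lemma}

\begin{proof}
Assume \eqref{eq:four}.
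Then $x^{-1}h^lx = h^{-l} = h^{l+1}$, and the right-hand side of the second
relation in \eqref{eq:two} equals $h^{-m\tau} = 1$.
So \eqref{eq:two} holds.

Conversely, assume \eqref{eq:two} and put $k = t^{-1}ht$, so that
$w = h^{-l\tau}k^{-(l+1)}$.
Conjugating the first relation by $t$, we get $xk^lx^{-1} = k^{l+1}$, that is,
\begin{equation}\label{eq:k}
  x^{-1}k^{l+1}x = k^l .
\end{equation}
Since $w$ commutes with $x$, it follows that
\[
  h^{-l\tau}k^{-(l+1)} = w = x^{-1}wx = h^{-(l+1)\tau}k^{-l} .
\]
Multiply by $h^{(l+1)\tau}$ on the left and by $k^{l+1}$ on the right.
This gives $h^{\tau} = k$, which is the last relation in \eqref{eq:four}.

In particular, $k$ is a power of $h$, and so $x^{-1}k^lx = k^{l+1}$.
We compute the conjugate of $k^{l(l+1)}$ by $x$, once from this equality and
once from \eqref{eq:k}:
\[
  k^{(l+1)^2} = x^{-1}k^{l(l+1)}x = k^{l^2} .
\]
Therefore $k^m = 1$, and $h^m = 1$ because $h$ is conjugate to $k$.
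Then $w = k^{-l}k^{-(l+1)} = 1$.
Finally, $h = h^{-2l}$ yields $x^{-1}hx = h^{-2(l+1)} = h^{-1}$.
\end{proof}

\begin{proposition}\label{prop:3.2}
Let $H = \langle x, t \mid t^{-1}xt = x^{-1},\ w = 1 \rangle$, where $w$ is a
word whose exponent sum in $t$ is even.
Let $m = 2l+1$ be an odd positive integer, and suppose that $H$ acts on
$C_m = \langle h \rangle$ in such a way that $x$ inverts $h$ and $t$ sends $h$
to $h^{\tau}$.
Then
\[
  C_m \rtimes H \cong
  \big\langle x, t, h \ \big|\ t^{-1}xt = x^{-1},\ \
  x^{-1}h^lx = h^{l+1},\ \
  w = h^{-l\tau}\, t^{-1}h^{-(l+1)}t \big\rangle .
\]
\end{proposition}

\begin{proof}
The relation $t^{-1}xt = x^{-1}$ implies that every word in $x$, $t$ with even
exponent sum in $t$ commutes with $x$.
By Lemma~\ref{lem:3.1}, we may therefore replace the last two relations by
\eqref{eq:four}.
The result is the standard presentation of the semidirect product.
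\end{proof}

\section{Proof of Theorem~\ref{th:main1}}\label{sec:proof1}

Let $n$, $N$, $m$, $\tau$ be as in the theorem, and put
\[
  H = \langle x, t \mid t^{-1}xt = x^{-1},\ t^{2N}x^{-2n} = 1 \rangle .
\]
We denote by $\gamma$ a generator of $C_N$.

\begin{lemma}\label{lem:4.1}
There is an isomorphism $H \to Q_{8n} \times C_N$ which sends $x$ to $x$ and
$t$ to $y\gamma$.
\end{lemma}

\begin{proof}
The element $y$ has order $4$ and $N$ is odd.
Hence $(y\gamma)^{2N} = y^2 = x^{2n}$, and both $y$ and $\gamma$ are powers of
$y\gamma$.
So the assignment defines an epimorphism.
In $H$, the element $x^{2n} = t^{2N}$ is both centralized and inverted by $t$,
so that $x^{4n} = 1$.
Moreover, $\langle x \rangle$ is a normal subgroup of index at most $2N$.
Thus $|H| \leq 8nN$, and the epimorphism is bijective.
\end{proof}

Since $\tau^{2N} \equiv 1 \pmod m$, the automorphisms $h \mapsto h^{-1}$ and
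$h \mapsto h^{\tau}$ of $C_m$ satisfy the defining relations of $H$.
They define an action of $H$ on $C_m$.
Proposition~\ref{prop:3.2}, with $w = t^{2N}x^{-2n}$, shows that the group in
Theorem~\ref{th:main1} is $C_m \rtimes H$.
Together with Lemma~\ref{lem:4.1}, this proves the first assertion.

Now let $m = ab$, $\tau \equiv -1 \pmod a$ and $\tau \equiv 1 \pmod b$.
Then $t^2$ centralizes $C_m$.
Under the isomorphism of Lemma~\ref{lem:4.1} we have
$C_N = \langle t^4 \rangle$, so $C_N$ centralizes $C_m$ and is a direct factor
of $C_m \rtimes H$.
The element $y$ acts as $t$ does, so it inverts $C_a$ and centralizes $C_b$.
Hence $C_m \rtimes H \cong Q(8n,a,b) \times C_N$.
\qed

\section{Proof of Theorem~\ref{th:main2}}\label{sec:proof2}

Let $r = 2l+1$, $N$ and $j$ be as in the theorem.
Note that $j$ exists because $N$ is odd.
We put $P = P''_{48r}$ and $G = P \times C_N$, and denote by $\Gamma$ the group
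given by the presentation in the theorem.
In $\Gamma$ we consider the elements
\[
  z = (sv)^3, \qquad \zeta = s^4 = v^2 .
\]
Then $\zeta$ is central, and the second relation reads
$v^{-1}z^lv = z^{l+1}\zeta^j$.
Equating two powers in order to obtain a central element is the device
familiar from the binary polyhedral groups \cite{CM} and from the presentation
of $\operatorname{SL}(2,p)$ in \cite{CR}.

\begin{lemma}\label{lem:5.1}
We have $|\Gamma/\langle\zeta\rangle| \leq 24r$ and $|\Gamma^{\ab}| = 2N$.
\end{lemma}

\begin{proof}
In $\Gamma/\langle\zeta\rangle$ we have $s^4 = v^2 = 1$ and
$v^{-1}z^lv = z^{l+1}$.
Applying the last relation twice, we obtain
\[
  z^{l^2} = v^{-2}z^{l^2}v^2 = z^{(l+1)^2},
\]
so $z^r = 1$.
As $l$ is coprime to $r$, the element $z^l$ generates $\langle z \rangle$, and
therefore $v$ normalizes $\langle z \rangle$.
So does $sv$, and hence $\langle z \rangle$ is normal.
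The quotient by it is
$\langle s, v \mid s^4 = v^2 = (sv)^3 = 1 \rangle \cong S_4$.
This proves the inequality.

Written additively, the relations of $\Gamma^{\ab}$ are $4s - 2v = 0$ and
$3s + (3+2j)v = 0$.
Their determinant is $4(3+2j) + 6 = 2(4j+9) = \pm 2N$.
\end{proof}

The group $O^*$ has a unique involution, which is central and lies in the
commutator subgroup.
So the inverse image in $P$ of the subgroup it generates is a normal subgroup
isomorphic to $C_r \times C_2$.
Since $r$ is odd, it follows that $P$ has a unique involution $\varepsilon$,
which is therefore central.
The group $\overline{P} = P/\langle\varepsilon\rangle$ is an extension of
$S_4$ by $C_r$, of order $24r$.
In it, the elements over even permutations centralize $C_r$ and those over odd
permutations invert it.

\begin{lemma}\label{lem:5.2}
The group $P$ is generated by elements $s_0$, $v_0$ such that, with
$z_0 = (s_0v_0)^3$,
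\[
  s_0^4 = v_0^2 = \varepsilon, \qquad
  v_0^{-1}z_0^lv_0 = z_0^{l+1}\varepsilon^j .
\]
\end{lemma}

\begin{proof}
We first work in $\overline{P}$.
The inverse image of $\langle (1\,2\,3) \rangle$ is a central extension of a
cyclic group by $C_r$, so it is abelian.
Its Sylow subgroups are cyclic, and hence it is cyclic of order $3r$.
Let $u$ be a generator lying over a $3$-cycle.
Then $u^3$ generates $C_r$.
Choose $\bar{v} \in \overline{P}$ over the transposition $(3\,4)$, and put
$\bar{s} = u\bar{v}^{-1}$.
Then $\bar{s}$ lies over a $4$-cycle.
The elements $\bar{s}$ and $\bar{v}$ generate $\overline{P}$, because their
images generate $S_4$ and $C_r \subseteq \langle u \rangle$.

The element $\bar{v}^2$ lies in $C_r$ and is centralized by $\bar{v}$, which
inverts $C_r$.
Since $r$ is odd, $\bar{v}^2 = 1$.
The same argument gives $\bar{s}^4 = 1$.
Moreover,
\[
  \bar{v}^{-1}u^{3l}\bar{v} = u^{-3l} = u^{3(l+1)} .
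\]

Let $s_0, v_0 \in P$ be lifts of $\bar{s}$ and $\bar{v}$.
The elements $s_0^2$ and $v_0$ do not lie in $\langle\varepsilon\rangle$, but
their squares do.
As $\varepsilon$ is the only involution, $s_0^4 = v_0^2 = \varepsilon$.
In particular, $s_0$ and $v_0$ generate $P$.
We also have $v_0^{-1}z_0^lv_0 = z_0^{l+1}\varepsilon^{\eta}$ for some integer
$\eta$.
Replacing $s_0$ by $\varepsilon s_0$ replaces $z_0$ by $\varepsilon z_0$.
This changes the parity of $\eta$ and preserves the other properties.
We may therefore assume that $\eta \equiv j \pmod 2$.
\end{proof}

\begin{proposition}\label{prop:5.3}
Let $\gamma$ be a generator of $C_N$.
There is an isomorphism $\varphi : \Gamma \to G$ with
$\varphi(s) = s_0\gamma$ and $\varphi(v) = v_0\gamma^2$.
\end{proposition}

\begin{proof}
We have $(s_0\gamma)^4 = \varepsilon\gamma^4 = (v_0\gamma^2)^2$, so the first
relation of $\Gamma$ is preserved.
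The assignment sends $z$ to $z_0\gamma^9$ and $\zeta$ to
$\varepsilon\gamma^4$.
The second relation holds in the factor $P$ by Lemma~\ref{lem:5.2}.
In the factor $C_N$ it reads $\gamma^{9l} = \gamma^{9(l+1)+4j}$, which is true
because $4j + 9 = \pm N$.
Hence $\varphi$ is a homomorphism.
The orders of $s_0$ and $v_0$ are powers of $2$ and $N$ is odd, so the image of
$\varphi$ contains $s_0$, $v_0$ and $\gamma$.
Thus $\varphi$ is surjective.

Since $\varphi(\zeta)$ lies in $\langle\varepsilon\rangle \times C_N$, the map
$\varphi$ induces an epimorphism $\Gamma/\langle\zeta\rangle \to \overline{P}$.
It is bijective by Lemma~\ref{lem:5.1}.
Therefore $\Ker\varphi \subseteq \langle\zeta\rangle$, and $\Ker\varphi$ is
central.

The Sylow subgroups of $G$ are cyclic or generalized quaternion, because $N$
is coprime to $|P|$.
Further, $G$ maps onto $C_2 \times C_N$, so that
$|G^{\ab}| \geq 2N = |\Gamma^{\ab}|$.
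By Lemma~\ref{lem:2.3}, $\varphi$ is an isomorphism.
\end{proof}

This proves Theorem~\ref{th:main2}.

\section{Proof of Theorem~\ref{th:main3} and its corollaries}\label{sec:proof3}

By Proposition~\ref{prop:2.1}, there are four cases to consider.
Cases (a) and (b) are covered by Proposition~\ref{prop:2.2}.
Case (c) follows from Theorem~\ref{th:main1}, since a suitable $\tau$ exists by
the Chinese remainder theorem and satisfies $\tau^2 \equiv 1 \pmod{ab}$.
Case (d) is Theorem~\ref{th:main2}.
This proves Theorem~\ref{th:main3}.

For the last assertion of Corollary~\ref{cor:main4} we need the following
fact.
It is contained in the classification in \cite{Ni}, and we include a short
argument.

\begin{lemma}\label{lem:6.1}
Let $G$ be $Q(16,a,b) \times C_N$ or $P''_{48r} \times C_N$, with $N$ coprime
to the order of the first factor.
Then $m_{\bH}(G) = 2$.
\end{lemma}

\begin{proof}
The number $m_{\bH}(G)$ counts the irreducible representations
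$\rho : G \to \SU(2)$ up to equivalence.
The group $G$ has a cyclic normal subgroup $C$ of odd order with
$G/C \cong Q_{16}$ or $G/C \cong O^*$.
Each of these two groups has exactly two such representations.
It is therefore enough to show that $\rho(C) = 1$.

Suppose that $\rho(C') \neq 1$ for a Sylow subgroup $C'$ of $C$, and let $E$ be
the centralizer of $C'$ in $G$.
A non-trivial subgroup of odd order in $\SU(2)$ has abelian centralizer, so
$\rho(E)$ is abelian.
In particular $E \neq G$, since $\rho$ is irreducible.
By the definitions of the two families, $E$ then has index $2$ and meets a
Sylow $2$-subgroup $S \cong Q_{16}$ in a subgroup isomorphic to $Q_8$.
The involution of $S$ is a commutator in this subgroup, so it lies in
$\Ker\rho$.
Choose $g \in S \setminus E$ of order $4$.
Then $\rho(g)^2 = 1$, and hence $\rho(g)$ is central in $\SU(2)$.
But $g$ inverts $C'$, and this contradicts $\rho(C') \neq 1$.
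\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main4}]
Since $G$ is finite and $X$ is a D2 complex, the rational homology of $X$ is
concentrated in degrees $0$ and $2$.
Hence $\chi(X) \geq 1$.
The complex $X \vee S^2$ is again a D2 complex with fundamental group $G$, and
its Euler characteristic is at least $2$.
By Theorem~\ref{th:main3}, we may apply Proposition~\ref{prop:2.4}~(i) with
$d = e$, and this gives (i).
Statement (ii) follows from Theorem~\ref{th:main3},
Proposition~\ref{prop:2.4}~(ii) and Lemma~\ref{lem:6.1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main5}]
The universal cover of $Y$ is a finite complex homotopy equivalent to $S^3$, on
which $G$ acts freely.
So $G$ has period four.
By Proposition~\ref{prop:2.4}~(iii), we have $Y \simeq X \cup e^3$ for a D2
complex $X$ with fundamental group $G$.
If $m_{\bH}(G) \leq 2$, then $X$ is homotopy equivalent to a finite $2$-complex
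by Corollary~\ref{cor:main4}~(ii), and we are done.
In general,
\[
  Y \simeq (X \vee S^2) \cup e^3 \cup e^3,
\]
where the additional $3$-cell fills the sphere $S^2$.
By Corollary~\ref{cor:main4}~(i), we may replace $X \vee S^2$ by a finite
$2$-complex.
\end{proof}

\end{document}
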